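\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\FN}[1]{\|#1\|_{\mathrm F}}
\newcommand{\TN}[1]{\|#1\|_2}
\newcommand{\PiF}{\Pi^{\mathrm F}_{C,k}(A)}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Sharp Constants for Column-based Matrix Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every matrix has $r$ columns whose span contains a rank-$k$ approximation with squared Frobenius error at most $1+k/(r-k+1)$ times the optimum. The columns can be found deterministically. Hence $k+\lceil k/\epsilon\rceil-1$ columns give relative error $\epsilon$, improving the $(2k/\epsilon)(1+o(1))$ columns of Boutsidis, Drineas and Magdon-Ismail. We also determine when the term $k/(r-k+1)$ is sharp. It is exact for $k=1$ and for $r=k$, it is asymptotically exact as $r-k\to\infty$, uniformly in $k$, and it can be lowered by a factor depending only on $r-k$ whenever $2\le k<r$. For the spectral norm we find the optimal leading constant when $r-k\gg\sqrt{r\log r}$.
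\end{abstract}

\section{Introduction}

Truncating the singular value decomposition (SVD) of $A\in\R^{m\times n}$ after $k$ terms gives a closest matrix of rank $k$, denoted $A_k$. Its range generally mixes all the columns of $A$. Suppose that we may use only a matrix $C$ made of $r\ge k$ columns of $A$. For $\xi=2,\mathrm F$, let $\Pi^\xi_{C,k}(A)$ be a closest matrix to $A$ that has rank at most $k$ and has its columns in the range of $C$. Then
$$\|A-CC^+A\|_\xi\le\|A-\Pi^\xi_{C,k}(A)\|_\xi ,$$
and the problem is to compare both errors with $\|A-A_k\|_\xi$. Boutsidis, Drineas and Magdon-Ismail~\cite{BDM} found the right order of magnitude when $r$ is well above $k$. This paper is about the constants. Our upper bounds hold for the larger of the two errors, and our lower bounds hold for the smaller.
\begin{itemize}
\item \textbf{Frobenius norm:} How many columns guarantee a ratio $1+\epsilon$ between the squared errors? The bounds in~\cite{BDM} are $k/\epsilon$ and, for small $\epsilon$, about $2k/\epsilon$. We show that the answer is $k+(1-o(1))k/\epsilon$ whenever $k/\epsilon\to\infty$.
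\item \textbf{Spectral norm:} What is the worst ratio between the squared errors for a matrix of rank $\rho$? We determine it up to a factor $1+o(1)$, for every $\rho>r$, provided $r-k\gg\sqrt{r\log r}$. For $\rho\gg r$ it is about $\rho/(\sqrt r-\sqrt k)^2$.
\end{itemize}

\subsection{Notation}

The matrix $A$ has rank $\rho$, thin SVD $U_A\Sigma_AV_A\T$ and singular values $\sigma_1\ge\dots\ge\sigma_\rho>0$. The first $k$ columns of $V_A$ form $V_k$. Throughout,
$$p=r-k,\qquad \nu=(\sigma_{k+1}^2,\dots,\sigma_\rho^2).$$
For $S\subseteq[n]$, the matrix $A_S$ consists of the columns indexed by $S$, $P_S$ is the orthogonal projector onto its range, and $\vol^2(S)=\det(A_S\T A_S)$. \emph{Volume sampling} draws an $r$-set $S$ with probability proportional to $\vol^2(S)$. We write $S+i$ and $S-i$ for adding and removing an index.

A \emph{frame} is a matrix $V$ with orthonormal columns, and for a frame $V_S$ denotes the \emph{rows} indexed by $S$. A \emph{Haar frame} is a uniformly random frame. The $j$-th elementary symmetric polynomial is $e_j$; applied to a symmetric matrix, it is evaluated at the eigenvalues. The vector $x_{-a}$ is $x$ without its $a$-th entry. For real $s$ with $k<s\le n$, put
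$$\Gamma(k,s,n)=\frac{\sqrt{s(n-k)}+\sqrt{k(n-s)}}{s-k}.$$

\subsection{Main results}

\begin{theorem}[Deterministic Frobenius norm reconstruction]\label{thm:F}
Let $A\in\R^{m\times n}$ have rank $\rho$, and let $1\le k\le r<\rho$. A deterministic algorithm finds a matrix $C$ of $r$ columns of $A$ with
$$\FN{A-\PiF}^2\le\Big(1+\frac{k}{r-k+1}\cdot\frac{\rho-r}{\rho-k}\Big)\FN{A-A_k}^2 .$$
It takes $T_{SVD}+O(rn\rho^2)$ time.
\end{theorem}

Thus $k+\lceil k/\epsilon\rceil-1$ columns suffice for every $\epsilon>0$. At the price of one more column, the SVD can be avoided.

\begin{theorem}[Fast Frobenius norm reconstruction]\label{thm:fast}
Let $2\le k<r<\rho$. A randomized algorithm finds a matrix $C$ of $r$ columns of $A$ with
$$\E\,\FN{A-\PiF}^2\le\Big(1+\frac{k}{r-k}\Big)\FN{A-A_k}^2 .$$
It takes $O(mnk+mr^2+\min\{m,r^7\}\,nr\log r)$ time.
\end{theorem}

\begin{theorem}[Deterministic spectral norm reconstruction]\label{thm:S}
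Let $1\le k\le r<\rho$. A deterministic algorithm finds a matrix $C$ of $r$ columns of $A$ with
$$\TN{A-\Pi^2_{C,k}(A)}\le\Gamma(k,r+1,\rho)\,\TN{A-A_k}\le\frac{\sqrt{\rho-k}}{\sqrt{r+1}-\sqrt k}\,\TN{A-A_k}.$$
It takes $T_{SVD}+O(rn(\rho+k^2))$ time.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c}
 & Spectral norm & Frobenius norm\\ \hline
Upper bound in \cite{BDM} & $\big(1+\frac{\sqrt r+\sqrt{\rho-k}}{\sqrt r-\sqrt k}\big)^2$ & $1+\frac{2k}{r}(1+o(1))$\\
Upper bound here & $\Gamma(k,r+1,\rho)^2$ & $1+\frac{k}{r-k+1}$\\ \hline
Lower bound here & $(1-o(1))\,\Gamma(k,r+1,\rho)^2$ & $1+(1-o(1))\frac{k}{r-k+1}$\\
Lower bound in \cite{BDM} & $\rho/r$ & $1+\frac kr$\\ \hline
\end{tabular}
\caption{Worst-case ratio of squared errors. The new lower bounds assume $(r-k)^2/(r\log r)\to\infty$ (spectral norm) and $r-k\to\infty$ (Frobenius norm).}
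\end{table}

\subsection{Running times}

We count the arithmetic operations needed to find $C$, and charge $T_{SVD}=O(mn\min\{m,n\})$ for an SVD. For $r=k+\lceil k/\epsilon\rceil$ and $\epsilon<1$, the time in Theorem~\ref{thm:fast} is $O(mnk)+(m+n)\,\mathrm{poly}(k/\epsilon)$, and it never exceeds $O(mnr\log r)$. The algorithm of \cite[Theorem 1.5]{BDM} takes $O((mnk+nk^3)\epsilon^{-2/3})$ time. Our leading term is free of $\epsilon$, but our lower-order terms are larger.

\subsection{Lower bounds}

Define
$$\gamma(k,r)=\sup_A\,\min_C\ \frac{\FN{A-\PiF}^2}{\FN{A-A_k}^2},$$
where $A$ ranges over real matrices of any size with rank above $r$, and $C$ ranges over choices of $r$ columns. Let $\gamma^+(k,r)\le\gamma(k,r)$ be the same quantity with $CC^+A$ in place of $\PiF$.

\begin{theorem}[Frobenius norm lower bound]\label{thm:lowF}
There is an absolute constant $c$ such that, for all $k\ge1$ and $p\ge2$,
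$$\gamma^+(k,k+p)\ge1+\Big(1-c\Big(\frac{\log p}{p}\Big)^{1/4}\Big)\frac kp .$$
\end{theorem}

Since $\gamma(k,r)$ is nonincreasing in $r$, Theorems~\ref{thm:F} and~\ref{thm:lowF} give $\gamma(k,r)-1=\Theta(k/(r-k+1))$ for all $k\le r$. They also show that the least $r$ with $\gamma(k,r)\le1+\epsilon$ is $k+(1-o(1))k/\epsilon$ as $k/\epsilon\to\infty$. For example, a factor of two is achieved with $2k-1$ columns and requires $(2-o(1))k$.

The equality $\gamma(k,r)=1+k/(r-k+1)$ holds for $r=k$ by~\cite{DRVW}. It holds for $k=1$ by Theorem~\ref{thm:F} and the lower bound $1+k/r$ of~\cite{BDM,GS}. One might expect it to hold always, or at least asymptotically as $r\to\infty$. Both statements are false.

\begin{theorem}[Bounded oversampling]\label{thm:gap}
For every $p\ge1$ there is $c_p<1$ such that, for all $k\ge2$,
$$\gamma(k,k+p)\le1+c_p\,\frac{k}{p+1}.$$
\end{theorem}

Consequently, along any sequence of pairs $2\le k<r$,
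$$\gamma(k,r)-1\sim\frac{k}{r-k+1}\qquad\text{if and only if}\qquad r-k\to\infty,$$
and the same is true for $\gamma^+$. The last theorem matches Theorem~\ref{thm:S}.

\begin{theorem}[Spectral norm lower bound]\label{thm:lowS}
For every $\eta>0$ there is $c_\eta$ with the following property. If $1\le k<r<n$ and $(r-k)^2\ge c_\eta\, r\log r$, then some invertible $A\in\R^{n\times n}$ satisfies
$$\TN{A-CC^+A}\ge(1-\eta)\,\Gamma(k,r+1,n)\,\TN{A-A_k}$$
for every matrix $C$ of $r$ of its columns.
\end{theorem}

\subsection{Prior results on column-based matrix reconstruction}

\subsubsection{The Frobenius norm case}

Deshpande, Rademacher, Vempala and Wang~\cite{DRVW} introduced volume sampling and settled $r=k$. Deshpande and Rademacher~\cite{DR} derandomized it by conditional expectations and accelerated it by random projection. We use both ideas. Guruswami and Sinop~\cite{GS} proved $\gamma^+(k,r)\le1+k/(r-k+1)$. Their approximation has rank $r$, and whether the bound survives the restriction to rank $k$ was left open in~\cite{BDM}. Theorem~\ref{thm:F} shows that it does, and Theorem~\ref{thm:gap} improves it strictly for all $2\le k<r$. The formula for the expected residual of one singular direction, on which Lemma~\ref{lem:vol} rests, is known. It appears with closely related estimates in the work of Belhadji, Bardenet and Chainais on kernel interpolation~\cite{BBC}.

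With the rank restriction, Boutsidis and Woodruff~\cite{BW} select $O(k/\epsilon)$ columns deterministically. Adding a second round of adaptive sampling to the algorithm of~\cite{BDM} would give $k/\epsilon+O(k/\sqrt\epsilon)$ columns. Without the restriction, Epperly~\cite{Epp} recently showed that randomly pivoted Cholesky needs $O(k/\epsilon+k\sqrt{\log k})$ columns.

The lower bound $1+k/r$ comes from a construction of Deshpande and Vempala~\cite{DV}, analyzed further in~\cite{BDM,GS}. Osinsky~\cite{Osi23} obtains lower bounds in both norms from submatrices of frames; see also~\cite{KO}. Lemma~\ref{lem:reduce} is a version of his reduction. We know of no earlier lower bound with the right leading constant when $r/k$ tends to a finite limit above one. The tightness of volume sampling for a prescribed spectrum is posed as \cite[Problem 4.7]{Simons}.

\subsubsection{The spectral norm case}

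Xie and Xu~\cite{XX} showed that every $n\times k$ frame has $r$ rows with $\TN{V_S^+}\le\Gamma(k,r+1,n)$. Combined with \cite[Lemma 3.2]{BDM}, this gives the bound of Theorem~\ref{thm:S} with $n$ in place of $\rho$. Cai, Xu and Xu~\cite{CXX} used interlacing polynomials to bound $\TN{A-CC^+A}$. Our proof adapts the barrier method of~\cite{BSS} in the form used in~\cite{Rav,XX}, so the main new spectral result is Theorem~\ref{thm:lowS}. The number $\Gamma(k,r,n)^{-2}$ is the lower edge of Wachter's law~\cite{Wac} for one fixed $r\times k$ block of a Haar frame. We show that no other choice of rows does appreciably better.

\section{Symmetric polynomials, volumes and the function $\Gamma$}

For a positive vector $x\in\R^d$, Newton's inequalities say that $\frac{j}{d-j+1}\,e_j(x)/e_{j-1}(x)$ is nonincreasing in $j$. Hence $e_j/e_{j-1}$ and $je_j/e_{j-1}$ are nonincreasing too, and
\begin{equation}\label{eq:newton}
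\frac{e_j(x)}{e_{j-1}(x)}\le\frac{d-j+1}{jd}\,e_1(x).
\end{equation}
Summing over $j$ distinct indices, one at a time, gives for $x\ge0$
\begin{equation}\label{eq:flat}
\big(e_1(x)-j\|x\|_\infty\big)_+^j\le j!\,e_j(x)\le e_1(x)^j .
\end{equation}

\begin{lemma}\label{lem:cb}
Let $A$ be any matrix with $n$ columns, let $x\in\R^n$ be nonnegative, and put $X=A\diag(x)A\T$ and $x^S=\prod_{i\in S}x_i$. For $H\succeq0$,
$$\sum_{|S|=j}x^S\vol^2(S)=e_j(X),\qquad
\sum_{|S|=j}x^S\vol^2(S)\tr\big((I-P_S)H\big)=\partial_t\,e_{j+1}(X+tH)\big|_{t=0}.$$
\end{lemma}
\begin{proof}
The first identity is the Cauchy--Binet formula. For the second, write $H=\sum_ah_ah_a\T$, append the $h_a$ to $A$ with weight $t$, and apply the first identity with $j+1$. The coefficient of $t$ collects the sets containing exactly one $h_a$. Such a set has squared volume $\vol^2(S)\TN{(I-P_S)h_a}^2$.
\end{proof}

If $\sin^2\alpha=k/n$ and $\sin^2\beta=s/n$ with $0<\alpha<\beta\le\pi/2$, then
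\begin{equation}\label{eq:angle}
\frac1{\Gamma(k,s,n)}=\frac{\sqrt{s(n-k)}-\sqrt{k(n-s)}}{n}=\sin(\beta-\alpha).
\end{equation}
In particular $\Gamma$ decreases in $s$. The definition also gives
\begin{equation}\label{eq:Gbounds}
\frac{\sqrt{n-s}}{\sqrt s-\sqrt k}\le\Gamma(k,s,n)\le\min\Big\{\frac{\sqrt{n-k}}{\sqrt s-\sqrt k},\ \frac{\sqrt n}{\sqrt{n-k}-\sqrt{n-s}}\Big\}.
\end{equation}

\section{Main tools}

\subsection{Volume sampling}

To obtain rank $k$, we project $A_k$ rather than $A$ onto the selected columns. Put
$$F(S)=\FN{(I-P_S)A_k}^2=\FN{(I-P_S)AV_k}^2 .$$

\begin{lemma}\label{lem:vol}
Let $k\le r<\rho$. For $C=A_S$,
\begin{equation}\label{eq:split}
\FN{A-\PiF}^2\le\FN{A-A_k}^2+F(S).
\end{equation}
Under volume sampling, $\E F(S)\le k\,e_{p+1}(\nu)/e_p(\nu)$.
\end{lemma}
\begin{proof}
The matrix $P_SA_k$ has rank at most $k$ and its columns lie in the range of $C$. The two terms in $A-P_SA_k=(A-A_k)+(I-P_S)A_k$ have orthogonal row spaces. This proves \eqref{eq:split}.

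Let $\lambda_a=\sigma_a^2$. Lemma~\ref{lem:cb} with the commuting matrices $X=AA\T$ and $H=A_kA_k\T$ gives
$$\E F(S)=\sum_{a=1}^k\frac{\lambda_a\,e_r(\lambda_{-a})}{e_r(\lambda)}.$$
Put $\theta=e_{p+1}(\nu)/e_p(\nu)$, so that $e_j(\nu)\le\theta e_{j-1}(\nu)$ for $j\ge p+1$. Fix $a\le k$ and let $\mu=(\lambda_1,\dots,\lambda_k)_{-a}$. Then
$$e_r(\lambda_{-a})=\sum_{i=0}^{k-1}e_i(\mu)e_{r-i}(\nu)\le\theta\sum_{i=0}^{k-1}e_i(\mu)e_{r-1-i}(\nu)=\theta\,e_{r-1}(\lambda_{-a}).$$
Since $\lambda_ae_{r-1}(\lambda_{-a})\le e_r(\lambda)$, each of the $k$ terms is at most $\theta$.
\end{proof}

\begin{lemma}[Approximate volume sampling]\label{lem:sample}
For $r\le\rho$ and $0<\delta<1/2$, one can draw an $r$-set whose law is within total variation distance $\delta$ of volume sampling in time $O(mn+\min\{m,r^3\delta^{-2}\}\,nr\log(r/\delta))$.
\end{lemma}

\subsection{Approaching a fixed subspace}

\begin{lemma}[Subspace selection]\label{lem:barrier}
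Let $y_1,\dots,y_n\in\R^\rho$ satisfy $\sum_iy_iy_i\T=I_\rho$. Let $J$ consist of the first $k$ columns of $I_\rho$, and let $k\le r<\rho$. In $O(rn(\rho+k^2))$ time one can select $r$ of the vectors so that the orthogonal projector $P$ onto their span satisfies
$$\lambda_{\min}(J\T PJ)\ge\Gamma(k,r+1,\rho)^{-2}.$$
\end{lemma}

\subsection{Random frames}

Both lower bounds use a one-sided form of the Schur complement equation of random matrix theory. Removing $b$ columns at once, instead of one, makes the failure probability small enough for a union bound over all choices of rows.

\begin{lemma}[Block Schur inequality]\label{lem:haar}
Let $V$ be an $n\times k$ Haar frame, let $1\le b\le k$ and $\lambda,u>0$, and fix a symmetric matrix $D\preceq\frac1{4\lambda}I_n$. Put $G=V\T DV$. With probability at least $1-ke^{-u}$ the following holds. If $G\succ0$, then there is a matrix $V_1$ of $k-b$ columns of $V$ such that
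$$\frac{k(n-k)}{\tr G^{-1}}\le\tr N+2\lambda\tr N^2+\frac{u}{\lambda b},$$
where $G_1=V_1\T DV_1$ and $N=D-DV_1G_1^{-1}V_1\T D$.
\end{lemma}

These three lemmas are proved in Sections~\ref{sec:sample}, \ref{sec:barrier} and~\ref{sec:haar}.

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:F}}

By Lemma~\ref{lem:vol} and \eqref{eq:newton} with $d=\rho-k$ and $j=p+1$, it suffices to find $S$ with $F(S)\le\E F$. Replace $A$ by the $\rho\times n$ matrix $\Sigma_AV_A\T$, which changes neither the volumes nor $F$.

Suppose that a set $S_0$ has been chosen and $j=r-|S_0|\ge1$ indices remain. Let $b_i$ be the columns of $(I-P_{S_0})A$, and put
$$X=\sum_ib_ib_i\T,\qquad H=(I-P_{S_0})A_kA_k\T(I-P_{S_0}).$$
Conditioned on $S\supseteq S_0$, the set $S\setminus S_0$ is a volume sample of size $j$ from the $b_i$. By Lemma~\ref{lem:cb}, $\E[F\mid S\supseteq S_0+i]=\alpha_i/\beta_i$ whenever $\beta_i>0$, where
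$$\alpha_i=\partial_s\partial_t\,e_{j+1}(X+sb_ib_i\T+tH)\big|_{s=t=0},\qquad\beta_i=\partial_s\,e_j(X+sb_ib_i\T)\big|_{s=0}.$$
The value $\E[F\mid S\supseteq S_0]$ is a weighted average of these ratios. Adding an index with the smallest ratio therefore does not increase the conditional expectation. After $r$ steps, $F(S)\le\E F$.

In an eigenbasis of $X$, with eigenvalues $x$, and with $b=b_i$,
$$\alpha_i=\sum_{a\ne c}(b_a^2H_{cc}-b_ab_cH_{ac})\,e_{j-1}(x_{-a,-c}),\qquad\beta_i=\sum_ab_a^2\,e_{j-1}(x_{-a}).$$
The recurrence $e_l(x_{-a})=e_l(x)-x_ae_{l-1}(x_{-a})$ yields all the coefficients in $O(r\rho^2)$ time. Each step thus costs $O(n\rho^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:fast}}

We quote two algorithms, each of which takes $O(mnk)$ time. By \cite[Lemma 3.4]{BDM}, one can compute a random $n\times k$ frame $Z$ such that $\tau=\FN{A-AZZ\T}^2$ satisfies $\E\tau\le2\FN{A-A_k}^2$. Given $Z$, Osinsky's deterministic algorithm~\cite{Osi25} finds a set $S'$ of $k$ columns with $\FN{A-P_{S'}A}^2\le(k+1)\tau$.

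Independently of $Z$, draw $S$ by Lemma~\ref{lem:sample} with $\delta=1/(6r^2)$. Compute $g=\FN{(I-P_S)AZ}^2$ in $O(mnk+mr^2)$ time. Return $S$ if $g\le(k+1)\tau$. Otherwise return $S'$, padded to $r$ columns.

Let $\mathcal E(S)$ be the squared error of the best rank-$k$ approximation from $A_S$. Then $g\le\FN{A-P_SA}^2\le\mathcal E(S)$. Using $P_SAZZ\T$ as an approximation shows that $\mathcal E(S)\le\tau+g$. So in both cases the output has squared error at most $\min\{\mathcal E(S),(k+2)\tau\}$. For fixed $Z$, replacing $S$ by an exact volume sample changes the expectation of this minimum by at most $\delta(k+2)\tau$. By Lemma~\ref{lem:vol} and \eqref{eq:newton}, the expected ratio is at most
$$1+\frac{k}{p+1}+2\delta(k+2)\le1+\frac k{p+1}+\frac k{r^2}\le1+\frac kp .$$
Adding the running times completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:S}}

Apply Lemma~\ref{lem:barrier} to the columns of $V_A\T$, and let $C$ consist of the corresponding columns of $A$. Put $Q=PJ(J\T PJ)^{-1}J\T$. Then $Q^2=Q$, $J\T(I-Q)=0$ and $\TN Q^2=1/\lambda_{\min}(J\T PJ)$. The matrix $X=U_A\Sigma_AQV_A\T$ has rank $k$, and its columns lie in the range of $C$. The first $k$ rows of $I-Q$ vanish, so
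$$\TN{A-X}=\TN{\Sigma_A(I-Q)}\le\sigma_{k+1}\TN{I-Q}\le\sigma_{k+1}\TN Q .$$
The last inequality holds for every nonzero idempotent~\cite{Szy}. Lemma~\ref{lem:barrier} and \eqref{eq:Gbounds} now give the theorem. \qed

\section{Proof of Lemma~\ref{lem:sample}: approximate volume sampling}\label{sec:sample}

Let $s=\lceil32r^3/\delta^2\rceil$. If $m>s$, we first replace $A$ by $\Omega A$. Here $\Omega\in\R^{s\times m}$ has independent columns, each with a single random sign in a uniformly random row. This takes $O(mn)$ time.

Fix an $r$-set $S$ of positive volume, and let the frame $Q$ span the range of $A_S$. The replacement multiplies $\vol^2(S)$ by $\det Y$, where $Y=Q\T\Omega\T\Omega Q$. The second moment bound $\E\FN{Y-I}^2\le(r^2+r)/s$ of~\cite{NN} gives
$$\E(1-\det Y)_+\le\sqrt r\;\E\FN{Y-I}\le\sqrt{2r^3/s}\le\delta/4 .$$
By Cauchy--Binet, $\det Y=\sum_{T,T'}\det Q_T\det Q_{T'}\det(\Omega_T\T\Omega_{T'})$, summed over $r$-subsets of $[m]$. Terms with $T\ne T'$ have mean zero because of the signs, and $\det(\Omega_T\T\Omega_T)\le1$. Hence $\E\det Y\le1$, and so $\E|1-\det Y|\le\delta/2$.

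Distributions proportional to weight vectors $w$ and $\tilde w$ are within total variation distance $\|\tilde w-w\|_1/\|w\|_1$. Volume sampling from $\Omega A$ is therefore within $\delta/2$ of volume sampling from $A$. (If $\Omega A$ has rank below $r$, we return any set. The bound just used equals one in that case.)

Now find $r$ independent columns by Gram--Schmidt and run the down-up walk from them. A step drops a uniformly random column and adds one with probability proportional to its squared distance from the span of the rest. Anari et al.~\cite{ALOVV} prove that for a distribution on $r$-sets with a log-concave generating polynomial, such as volume sampling, this walk is within $\delta/2$ of stationarity after $O(r\log(r/\delta))$ steps from any start in the support. Each step needs an update of a QR factorization and two matrix-vector products to update the distances. It costs $O(\min\{m,s\}\,n)$. \qed

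\section{Proof of Lemma~\ref{lem:barrier}: subspace selection}\label{sec:barrier}

At each stage, let $\mathcal W$ be the orthogonal complement of the selected vectors. Let $H$ be the compression of $JJ\T$ to $\mathcal W$, and let $\tilde y_i$ be the projection of $y_i$ onto $\mathcal W$. Then $\sum_i\tilde y_i\tilde y_i\T=I_{\mathcal W}$ and $\lambda_{\min}(J\T PJ)=1-\lambda_{\max}(H)$.

Suppose that $\dim\mathcal W\ge2$, that $u>\lambda_{\max}(H)$, and that $\tr(uI-H)^{-1}\le\phi$. Then $u'=u-1/\phi$ also exceeds $\lambda_{\max}(H)$. Put $R=(u'I-H)^{-1}$, and select a nonzero $\tilde y=\tilde y_i$ that maximizes $\tilde y\T R^2\tilde y/\tilde y\T R\tilde y$. By averaging, this ratio is at least $\tr R^2/\tr R$. By block inversion, the new compression $H'$ satisfies
$$\tr(u'I-H')^{-1}=\tr R-\frac{\tilde y\T R^2\tilde y}{\tilde y\T R\tilde y}\le\tr R-\frac{\tr R^2}{\tr R}\le\phi .$$
For the last inequality, let $c_j$ be the eigenvalues of $R$ and use Cauchy--Schwarz:
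$$\phi\ge\tr(uI-H)^{-1}=\sum_j\frac{c_j^2}{c_j+c_j^2/\phi}\ge\frac{(\tr R)^2}{\tr R+\tr R^2/\phi}.$$

Start with $u=1+a$ for some $a>0$, and $\phi=k/a+(\rho-k)/(1+a)$. After $r$ steps, the trace bound gives $\lambda_{\max}(H)\le1+a-s/\phi$, where $s=r+1$. With $\omega=k+\rho a$ this reads
$$\lambda_{\min}(J\T PJ)\ge\frac s\phi-a=\frac{(\omega-k)\big(s(\rho-k)-(\rho-s)\omega\big)}{\rho^2\omega}.$$
If $s<\rho$, choose $\omega=\sqrt{ks(\rho-k)/(\rho-s)}>k$. By \eqref{eq:angle}, the right side is then $\Gamma(k,s,\rho)^{-2}$.

If $s=\rho$, maximize $\tilde y\T H\tilde y/\tilde y\T\tilde y$ at each step instead. Then $\tr H/\dim\mathcal W$ never increases. At the end $\dim\mathcal W=1$, so $\lambda_{\max}(H)\le k/\rho$, as required.

Updating the $\tilde y_i$ costs $O(n\rho)$ per step. Since $H$ has rank at most $k$, the Woodbury formula gives all the ratios from $\TN{\tilde y_i}$, $J\T\tilde y_i$ and $J\T PJ$ in $O(nk^2)$ time. \qed

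\section{Proof of Lemma~\ref{lem:haar}: the block Schur inequality}\label{sec:haar}

Let $B$ be one of the $k$ cyclic intervals of length $b$ in $[k]$. Let $V_2$ hold the columns of $V$ in $B$, and let $V_1$ hold the others. Condition on $V_1$ and assume $G_1\succ0$. Then $NV_1=0$ and $N\preceq D$. Moreover, $V_2$ is a Haar frame in the orthogonal complement of $V_1$, which has dimension $n'=n-k+b$.

Let $X$ have $b$ independent standard Gaussian columns in that complement. We may write $X=V_2(X\T X)^{1/2}$ with independent factors, so $\E[XX\T\mid V_2]=n'V_2V_2\T$. By Jensen's inequality,
$$\E\,e^{\lambda n'\tr(V_2\T NV_2)}\le\E\,e^{\lambda\tr(X\T NX)}=\det(I-2\lambda N)^{-b/2}\le e^{b(\lambda\tr N+2\lambda^2\tr N^2)}.$$
Here we used $-\frac12\log(1-2x)\le x+2x^2$ for $x\le\frac14$. By Markov's inequality and a union bound, with probability at least $1-ke^{-u}$ every interval with $G_1\succ0$ satisfies
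$$n'\tr(V_2\T NV_2)\le b(\tr N+2\lambda\tr N^2)+u/\lambda .$$

Suppose now that $G\succ0$. Choose $B$ so that the principal block of $G^{-1}$ on $B$ has trace at most $(b/k)\tr G^{-1}$. The inverse of this block is the Schur complement $V_2\T NV_2$. By Cauchy--Schwarz, $\tr(V_2\T NV_2)\ge bk/\tr G^{-1}$. Combining the two inequalities and using $n'\ge n-k$ proves the lemma. \qed

\section{Lower bounds}

\begin{lemma}\label{lem:reduce}
Let $[V\ W]$ be an $n\times n$ orthogonal matrix, where $V$ has $k$ columns, and let $A=(WW\T+\theta I)^{-1/2}$. Let $|S|=r$ with $k\le r<n$, and put $T=[n]\setminus S$ and $C=A_S$. As $\theta\downarrow0$,
\begin{align*}
\frac{\FN{A-CC^+A}^2}{\FN{A-A_k}^2}&\to\frac{\tr(W_TW_T\T)^{-1}}{n-k}=1+\frac{\tr(V_S\T V_S)^{-1}-r}{n-k},\\
\frac{\TN{A-CC^+A}^2}{\TN{A-A_k}^2}&\to\frac1{\lambda_{\min}(V_S\T V_S)}.
\end{align*}
Both limits are infinite if $V_S\T V_S$, equivalently $W_TW_T\T$, is singular.
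\end{lemma}
\begin{proof}
The last $n-k$ singular values of $A$ tend to one. The nonzero block of $A\T(I-P_S)A$ is a Schur complement of $A\T A$, and it equals $(W_TW_T\T+\theta I)^{-1}$. Finally, $W_TW_T\T=I-V_TV_T\T$ and $V_S\T V_S=I-V_T\T V_T$ have the same eigenvalues, apart from the multiplicity of $1$.
\end{proof}

By the Schur--Horn theorem, there is an $n\times k$ frame whose rows all have squared norm $k/n$. For this frame, $\tr V_S\T V_S=rk/n$, and $V_S\T V_S\preceq I-vv\T$ for any row $v$ outside $S$. Hence
\begin{equation}\label{eq:equal}
\tr(V_S\T V_S)^{-1}\ge\frac{kn}r,\qquad\lambda_{\min}(V_S\T V_S)\le\min\Big\{\frac rn,\frac{n-k}n\Big\}.
\end{equation}

\subsection{Frobenius norm: proof of Theorem~\ref{thm:lowF}}

Lemma~\ref{lem:reduce} and \eqref{eq:equal}, with $n\to\infty$, recover $\gamma^+(k,r)\ge1+k/r$. By enlarging $c$ we may therefore assume that $p$ is large. Put $\delta=2(\log p/p)^{1/4}$. If $k<\delta p$, then $k/r\ge(1-\delta)k/p$ and we are done.

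\paragraph{The range $\delta p\le k\le p^3$.}
Let $d=\lceil rp/(\delta k)\rceil$ and $n=k+d$. Then $r<n\le p^4$. Also $r\le2p$ if $k\le p$, while $d\le3p/\delta$ if $k\ge p$. It follows that
$$\log\Big(k\binom nr\Big)\le3\log p+\min\{r,d\}\log n\le\frac{15p\log p}{\delta}<\delta^3p^2 .$$
For each $r$-set $S$, apply Lemma~\ref{lem:haar} with $D$ the coordinate projector onto $S$, and with $b=\lceil\delta p\rceil$, $\lambda=\delta$ and $u=\delta^3p^2$. Here $N$ is an orthogonal projector of rank $p+b$. By the union bound, there is a frame $V$ such that
$$\frac{kd}{\tr(V_S\T V_S)^{-1}}\le(1+2\delta)(p+b)+\delta p=(1+O(\delta))\,p$$
whenever $V_S\T V_S$ is nonsingular. Since $r/d\le\delta k/p$, the complementary frame $W$ satisfies
\begin{equation}\label{eq:base}
\frac1d\tr(W_TW_T\T)^{-1}\ge1+(1-O(\delta))\frac kp\qquad\text{for all }T\text{ with }|T|=d-p .
\end{equation}
Lemma~\ref{lem:reduce} gives the claim.

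\paragraph{The range $k>p^3$.}
Take the $(k_0+d)\times d$ frame $W_0$ just constructed for $k_0=p^2$. It has $d\le3p/\delta\le\delta k_0$. Let $t=\lfloor(k+d)/(k_0+d)\rfloor$. Form a $(k+d)\times d$ frame $W$ by stacking $t$ copies of $W_0/\sqrt t$ and padding with zero rows.

The complement $T$ of an $r$-set still has $d-p$ elements. If $W_T$ contains a zero row or two copies of one row, then $W_TW_T\T$ is singular. Otherwise \eqref{eq:base} gives $\frac1d\tr(W_TW_T\T)^{-1}\ge(1-O(\delta))\,tk_0/p$. Since $tk_0\ge(1-O(\delta))k$ and $1\le\delta k/p$, inequality \eqref{eq:base} holds for $W$ as well. \qed

\subsection{Spectral norm: proof of Theorem~\ref{thm:lowS}}

Fix a small $\delta\in(0,1/8)$. Taking $c_\eta$ large forces $p$ and $r$ to be large. By Lemma~\ref{lem:reduce} and the monotonicity of $\Gamma$, it suffices to find a frame with
\begin{equation}\label{eq:goal}
\lambda_{\min}(V_S\T V_S)\le\big(1+O(\sqrt\delta)\big)\,\Gamma(k,r,n)^{-2}\qquad\text{for all }r\text{-sets }S .
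\end{equation}
If $k<\delta p$ or $n-r<4\delta p$, this follows from \eqref{eq:equal} and \eqref{eq:Gbounds}. Assume from now on that neither holds.

\paragraph{The range $n\le r^3$.}
Put $s=r+4\delta p$ and $z=\Gamma(k,s,n)^{-2}\in(0,1)$. We have $\sqrt{k(n-s)}\ge\sqrt{k(n-r)}-2\sqrt{\delta kp}$ and $kp\le r(n-k)$. Hence $z\le(1+O(\sqrt\delta))\Gamma(k,r,n)^{-2}$. We prove slightly more than \eqref{eq:goal}: some frame satisfies
\begin{equation}\label{eq:multi}
\lambda_{\min}(V\T D_0V)<(1+\delta)z
\end{equation}
for every diagonal $D_0$ with nonnegative integer entries and trace at most $r$.

Fix $D_0$ and let $V$ be a Haar frame. Put $K=2/\delta^2$. The number $h$ of entries of $D_0$ above $K$ satisfies $h\le r/K\le\delta k$. The vectors in the range of $V$ that vanish on these coordinates form, almost surely, a uniformly random subspace of dimension $\tilde k=k-h$ in $\R^{\tilde n}$, where $\tilde n=n-h$. A uniformly random orthonormal basis $\tilde V$ of this subspace is a Haar frame. Let $\tilde D_0$ be the remaining block of $D_0$. Then $\tilde D_0\preceq KI$ and $\tr\tilde D_0\le\tilde k+p$.

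Apply Lemma~\ref{lem:haar} to $\tilde V$ and $D=\tilde D_0-zI$, with $b=\lceil\lambda p\rceil$ and $u=\lambda^3p^2$. Here $\lambda>0$ is a sufficiently small constant depending only on $\delta$; in particular $b\le\min\{\tilde k,p,2\lambda p\}$. Suppose that the event in the lemma occurs and that \eqref{eq:multi} fails. Then $G\succeq\delta zI$ and $G_1\succeq\delta zI$. We derive a contradiction.

Integrality gives $\tilde D_0^2\succeq\tilde D_0$, that is, $D^2\succeq(1-2z)D+z(1-z)I$. Eigenvalue interlacing gives $\tr G_1^{-1}\ge\tr G^{-1}-b/(\delta z)$. Therefore
\begin{equation}\label{eq:trN}
\tr N=\tr D-\tr(G_1^{-1}V_1\T D^2V_1)\le p-z(\tilde n-2\tilde k)-z(1-z)\tr G^{-1}+b(1+1/\delta).
\end{equation}

Next, $D^2\preceq KD+(K+1)zI$. Thus $\TN{DV_1G_1^{-1}V_1\T D}\le K+(K+1)/\delta$, and $\TN N\le\kappa:=4K/\delta$. The matrix $D$ has at most $\tilde k+p$ positive eigenvalues, and $G_1\succ0$ has order $\tilde k-b$. By additivity of inertia, $N$ has at most $p+b$ positive eigenvalues, and each is at most $K$. So $\tr N^2\le\kappa\tr|N|\le\kappa(4Kp-\tr N)$. The lemma now yields
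$$\frac{\tilde k(n-k)}{\tr G^{-1}}\le(1-2\lambda\kappa)\tr N+(8\kappa K+1)\lambda p .$$
Divide by $1-2\lambda\kappa\in[\frac12,1]$, insert \eqref{eq:trN}, and apply the arithmetic-geometric mean inequality to the two terms containing $\tr G^{-1}$. For small $\lambda$ we get
\begin{equation}\label{eq:contra}
z(\tilde n-2\tilde k)+2\sqrt{\tilde k(n-k)z(1-z)}\le(1+\delta)p .
\end{equation}

On the other hand, expanding $\sin\beta=\sin(\alpha+(\beta-\alpha))$ in \eqref{eq:angle} gives $\sqrt s=\sqrt{k(1-z)}+\sqrt{(n-k)z}$. Squaring,
$$z(n-2k)+2\sqrt{k(n-k)z(1-z)}=s-k .$$
We also have $\tilde n-2\tilde k\ge n-2k$, $\tilde k\ge(1-\delta)k$ and $\sqrt{k(n-k)z}\le s-k$. The left side of \eqref{eq:contra} is therefore at least $(1-2\delta)(1+4\delta)p>(1+\delta)p$, a contradiction.

So \eqref{eq:multi} fails with probability at most $ke^{-\lambda^3p^2}$ for each $D_0$. There are at most $(n+1)^r\le r^{4r}$ choices of $D_0$, and a union bound succeeds when $c_\eta$ is large.

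\paragraph{The range $n>r^3$.}
Take the frame $V_0$ just constructed with $r^2$ rows, and let $t=\lfloor n/r^2\rfloor$. Stack $t$ copies of $V_0/\sqrt t$ and pad with zero rows. Each $V_S\T V_S$ equals $V_0\T D_0V_0/t$ for some $D_0$ as in \eqref{eq:multi}. By \eqref{eq:Gbounds}, $t\,\Gamma(k,r,r^2)^2\ge(1-1/r)^2\,\Gamma(k,r,n)^2$. This proves \eqref{eq:goal}. \qed

\section{Bounded oversampling: proof of Theorem~\ref{thm:gap}}

Fix $p\ge1$ and suppose that the theorem fails. By \eqref{eq:split}, there is a sequence of matrices $A$ and ranks $k\ge2$, with $r=k+p$ and $\FN{A-A_k}=1$, such that
\begin{equation}\label{eq:tight}
\min_{|S|=r}F(S)\ge(1-o(1))\frac k{p+1}.
\end{equation}
By Lemma~\ref{lem:vol} and the monotonicity of $je_j/e_{j-1}$, this minimum is at most
$$\frac{k}{p+1}\,2e_2(\nu)=\frac k{p+1}\Big(1-\sum_i\nu_i^2\Big).$$
Hence $\|\nu\|_\infty\to0$, and \eqref{eq:flat} gives $e_j(\nu)\to1/j!$ for each fixed $j$.

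Thus the best set is asymptotically no better than an average volume sample. We show that this is impossible. Passing to a subsequence, we may assume that $k$ is constant or that $k\to\infty$. In both cases we use that $F(S)=\sum_{a\le k}\min_c\TN{A(v_a-c)}^2$, where $v_a$ are the columns of $V_k$ and $c$ is supported on $S$. This shows that $F(S)$ cannot decrease when $A\T A$ increases in the semidefinite order while $V_k$ is kept fixed.

\subsection{Constant $k$}

The idea is to reweight the columns. Let $f=\min_SF(S)$, so that $f\to k/(p+1)$, and let $E=A-A_k$. For $M\ge\sigma_1^2$, let $A_M$ be $\sqrt M\,V_k\T$ stacked on top of $E$. Denote its volumes and errors by $\vol_M$ and $F_M$. Since $A_M\T A_M\succeq A\T A$, we have $F_M\ge f$. For $x\in[\frac12,\frac32]^n$ put
$$\Lambda(x)=\lim_{M\to\infty}M^{-k}\sum_{|S|=r}x^S\vol_M^2(S)\,(F_M(S)-f).$$

We evaluate this limit by Lemma~\ref{lem:cb}, with $X=A_M\diag(x)A_M\T$ and $H=\diag(MI_k,0)$. Write
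$$G=V_k\T\diag(x)V_k,\quad B=E\diag(x)V_k,\quad N(t)=E\diag(x)E\T-B(G+tI)^{-1}B\T .$$
The polynomial $e_{k+j}(X+tH)$ has degree at most $k$ in $M$. Its coefficient of $M^k$ comes from the principal minors containing the first $k$ indices, and equals $\det(G+tI)\,e_j(N(t))$. The matrix $N(t)$ is positive semidefinite and nondecreasing for $t\ge0$. With $N=N(0)$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda(x)\ge\det G\,\big(\tr G^{-1}\,e_{p+1}(N)-f\,e_p(N)\big).
\end{equation}
For $x=\mathbf 1$ we have $B=0$ and $G=I$, so $\Lambda(\mathbf 1)=ke_{p+1}(\nu)-fe_p(\nu)\to0$. All terms in the definition of $\Lambda$ are nonnegative. Hence $\Lambda(x)\le(3/2)^r\Lambda(\mathbf 1)\to0$, uniformly in $x$.

Let $s=\tr(E\diag(x)E\T)\in[\frac12,\frac32]$. We have $0\preceq N\preceq E\diag(x)E\T$, the difference has rank at most $k$, and $\TN E\to0$. So $\TN N\to0$ and $\tr N=s+o(1)$. By \eqref{eq:flat}, $e_j(N)=s^j/j!+o(1)$. Since $\frac12I\preceq G\preceq\frac32I$, inequality \eqref{eq:Lambda} gives
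$$\tr(G/s)^{-1}\le k+o(1),\qquad\text{uniformly in }x .$$

Apply this to $x=\mathbf 1\pm\zeta/2$, where $\zeta\in[-1,1]^n$. The resulting $s_\pm$ and $\hat G_\pm=G_\pm/s_\pm$ satisfy $s_++s_-=2$ and $s_+\hat G_++s_-\hat G_-=2I$. Therefore
$$\sum_\pm s_\pm\tr\big(\hat G_\pm^{-1}+\hat G_\pm-2I\big)\le o(1),$$
which forces $\hat G_\pm\to I$. Thus $V_k\T\diag(\zeta)V_k$ is within $o(1)$ of a multiple of the identity, uniformly in $\zeta$.

Let $a$ and $b$ be the first two columns of $V_k$. The choice $\zeta_i=\operatorname{sign}(a_ib_i)$ gives $\sum_i|a_ib_i|\to0$. The choice $\zeta_i=\operatorname{sign}(a_i^2-b_i^2)$ gives $\sum_i|a_i^2-b_i^2|\to0$. But $|a_i^2-b_i^2|+2|a_ib_i|\ge a_i^2+b_i^2$, and the right side sums to $2$. This is a contradiction.

\subsection{Unbounded $k$}

Here we find a large set of indices in which every pair completes a fixed set equally well. We then count dimensions, as in the absolute bound for equiangular lines~\cite{LS}. Implied constants may depend on $p$.

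Add $o(1/n)\,I$ to $A\T A$ and rescale. This preserves \eqref{eq:tight} and lets us assume $\rho=n$. Let $L=\sum_{j>k}\sigma_j^{-2}v_jv_j\T$, where $v_j$ are the right singular vectors. Write $L_T$ for a principal submatrix, and put
$$w(T)=\det L_T,\qquad\tau(T)=\tr L_T^{-1},\qquad z_\ell=e_\ell(L),\qquad q=n-r .$$
We set $\tau(T)=\infty$ if $L_T$ is singular. The function $\tau$ is nondecreasing under inclusion. Since $L\preceq(A\T A)^{-1}$, we have $F(S)\le\FN{A-P_SA}^2\le\tau([n]\setminus S)$. Hence
$$f:=\min_{|T|=q}\tau(T)\ge(1-o(1))\frac k{p+1}.$$
The nonzero eigenvalues of $L$ are the $1/\nu_i$, so $z_{q-j}/z_{q-j+1}=e_{p+j}(\nu)/e_{p+j-1}(\nu)$. This ratio is at most $1/(p+j)$, and it tends to that value for fixed $j$.

For $|T|=q$ define
$$\Delta(T)=\sum_{i\in T}w(T-i)-f\,w(T).$$
This equals $w(T)(\tau(T)-f)$ when $w(T)>0$, so it is always nonnegative. Moreover,
\begin{equation}\label{eq:slack}
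\sum_{|T|=q}\Delta(T)=(r+1)z_{q-1}-fz_q=o(kz_{q-1}).
\end{equation}
In particular $f=O(k)$.

Let $\mu_\ell$ be the distribution on $\ell$-sets proportional to $w$, and let $h=(p+2)^2+3$. Draw $U$ from $\mu_{q-2}$, and let $\mathcal I$ be a uniformly random $h$-subset of the $r+2$ indices outside $U$.

\paragraph{Step 1. With probability $1-o(1)$, $\tau(U+i)\le2f$ for all $i\in\mathcal I$.}
Draw $U'$ from $\mu_{q-1}$ and let $i$ be uniform outside $U'$. Then $U'+i=T$ with probability $\sum_{j\in T}w(T-j)/((r+1)z_{q-1})$. If $\tau(T)>2f$, the numerator is at most $2\Delta(T)$. By \eqref{eq:slack}, $\tau(U'+i)\le2f$ with probability $1-o(1)$.

A determinantal measure conditioned on size $\ell$ is stochastically dominated by the same measure conditioned on size $\ell+1$ \cite[Proposition 3.5 and Theorem 4.19]{BBL}. We may therefore couple so that $U\subset U'$. A uniform index outside $U$ lies outside $U'$ with probability $1-1/(r+2)$. The claim follows from the monotonicity of $\tau$.

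\paragraph{Step 2. With probability $1-o(1)$, all distinct $i,j\in\mathcal I$ satisfy}
$$\Delta_{ij}:=\frac{\Delta(U+i+j)\,w(U)}{w(U+i)\,w(U+j)}=o(k).$$
Fix a $q$-set $T$. On the indices $i\in T$ with $\tau(T-i)\le2f$, define a symmetric matrix $\Omega$ with zero diagonal by
$$\Omega_{ij}=\frac{w(T-i-j)}{\sqrt{w(T-i)\,w(T-j)}}.$$
It is similar to the nonnegative matrix with off-diagonal entries $w(T-i-j)/w(T-i)$, whose row sums are at most $2f$. So $\TN\Omega\le2f$.

If $R=L_T^{-1}$ exists, then $w(T-i-j)=w(T)(R_{ii}R_{jj}-R_{ij}^2)$. The right side is a rank-one matrix minus a positive semidefinite one, and it has zero diagonal. It therefore has at most one positive eigenvalue. By continuity the same holds when $L_T$ is singular, and the property passes to $\Omega$. As $\tr\Omega=0$, we get $\FN\Omega^2\le8f^2$.

Now take a uniform ordered pair $i\ne j$ outside $U$, and group terms by $T=U+i+j$. This gives
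$$\E\big[\Delta_{ij};\ \tau(U+i)\le2f,\ \tau(U+j)\le2f\big]\le\frac{8f^2\sum_T\Delta(T)}{(r+2)(r+1)\,z_{q-2}}=o(k).$$
Step 1 and Markov's inequality prove the claim.

\paragraph{Step 3. A nondegeneracy estimate.}
Let $t=1/(r+3)$, and define $w^t$ and $z^t_\ell$ with $L+tI$ in place of $L$. For $\ell\in\{q-2,q-1\}$,
$$z_\ell\le z^t_\ell=\sum_{j\ge0}t^j\binom{n-\ell+j}{j}z_{\ell-j}\le z_\ell\sum_{j\ge0}\frac1{j!}\le3z_\ell .$$
By Newton's inequalities, $z^t_{q-2+h}\le z^t_{q-2}(z^t_{q-1}/z^t_{q-2})^h=O(z_{q-2})$.

Put $T=U\cup\mathcal I$ and $R=(L_T+tI)^{-1}$, so that $w(U)\le w^t(U)=w^t(T)\det R_{\mathcal I}$. Since $\TN R\le1/t$, inequality \eqref{eq:flat} gives $(\tr R)^h\le2^hh!\,e_h(R)+(2h/t)^h$. Summing over sets $T$ of size $q-2+h$, we also have $\sum_Tw^t(T)e_h(R)=\binom{r+2}hz^t_{q-2}$. For $\varepsilon>0$ it follows that
$$\Pr\Big[\det R_{\mathcal I}<\varepsilon\prod_{i\in\mathcal I}R_{ii}\Big]
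\le\frac{\varepsilon\sum_Tw^t(T)(\tr R)^h}{h!\binom{r+2}hz_{q-2}}
\le\varepsilon\Big(3\cdot2^h+\frac{(2h/t)^hz^t_{q-2+h}}{h!\binom{r+2}hz_{q-2}}\Big)=O(\varepsilon).$$
Fix $\varepsilon>0$ so that this probability is at most $1/2$. Outside this event, the matrix $R_{\mathcal I}$ scaled to unit diagonal has its eigenvalues in $[\varepsilon h^{1-h},h]$. With $c=\varepsilon h^{-h}$, this implies
\begin{equation}\label{eq:nondeg}
(R_{\mathcal I})^{-1}\succeq c\,\diag\big((R_{\mathcal I})^{-1}\big).
\end{equation}

\paragraph{Step 4. Counting dimensions.}
For each large $k$, fix $U$ and $\mathcal I$ satisfying Steps 1 and 2 and \eqref{eq:nondeg}. Let $\Psi(s)$ be the $h\times h$ Schur complement of $L_U+sI$ in $L_{U\cup\mathcal I}+sI$. Write $\Psi=\Psi(0)$ and $\Phi=\Psi'(0)$. Then $\Psi\succeq0$ has rank at most $(n-k)-(q-2)=p+2$, and $\Psi_{ii}=w(U+i)/w(U)>0$. Schur complements are monotone and concave, and $\Psi(t)=(R_{\mathcal I})^{-1}$. Hence $\Phi\succeq0$ and
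$$\Psi+t\Phi\succeq\Psi(t)\succeq c\,\diag\Psi .$$
Define
$$X_{ij}=\frac{\Psi_{ij}}{\sqrt{\Psi_{ii}\Psi_{jj}}},\qquad Y_{ij}=\frac{t\,\Phi_{ij}}{\sqrt{\Psi_{ii}\Psi_{jj}}},\qquad g=t\,(f-\tau(U)).$$
Then $X$ has unit diagonal and $X+Y\succeq cI$.

For $\mathcal J\subseteq\mathcal I$, differentiate $\det(L_{U\cup\mathcal J}+sI)=\det(L_U+sI)\det\Psi(s)_{\mathcal J}$ at $s=0$. Singletons give $Y_{ii}=t(\tau(U+i)-\tau(U))$, so $Y$ and $g$ are bounded by Step 1. Pairs give
$$t\Delta_{ij}=Y_{ii}+Y_{jj}-2X_{ij}Y_{ij}-g(1-X_{ij}^2).$$
The left side tends to zero by Step 2, and the right side vanishes for $i=j$. Pass to a subsequence along which $X$, $Y$ and $g$ converge, and keep the same names for the limits. Let $y$ be the vector with entries $Y_{ii}-g/2$, and let $\circ$ denote the entrywise product. Then
$$2\,X\circ(X+Y)=y\mathbf 1\T+\mathbf 1y\T+(2+g)\,X\circ X .$$
The right side has rank at most $2+(p+2)^2<h$. By the Schur product theorem, the left side is at least $2X\circ(cI)=2cI$, so it has rank $h$. This contradiction completes the proof. \qed

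\section{Conclusions and open problems}

The excess Frobenius error $\gamma(k,r)-1$ is now known up to an absolute constant for all $k\le r$, and up to a factor $1+o(1)$ when $r-k\to\infty$. In that limit, restricting the approximation to rank $k$ costs nothing to leading order. Two questions remain open.

First, we have not determined $\gamma(k,r)$ exactly for $2\le k<r$. Theorem~\ref{thm:gap} rules out the natural formula, but its proof gives no explicit $c_p$ and no algorithm. Even the best value of $c_1$ is unknown to us.

Second, we have not determined the spectral ratio for $r-k=O(\sqrt{r\log r})$. Goreinov, Tyrtyshnikov and Zamarashkin~\cite{GTZ} conjectured that every real $n\times k$ frame has $k$ rows with $\TN{V_S^{-1}}\le\sqrt n$. This would bound the squared ratio by $n$ for all $r\ge k$. Extending Theorem~\ref{thm:lowS} to $r-k=o(\sqrt k)$ would therefore disprove their conjecture.

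\end{document}
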